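\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scL}{\mathcal{L}}
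\newcommand{\scR}{\mathcal{R}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\deq}{d_{\mathrm{eq}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Local moment maps in complex geometry]{The classification of local moment maps in complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Hallam proved that the $Z$-critical operator of a central charge is a moment map. We enlarge their class of operators and prove that the enlarged class is complete.

In every dimension, a smooth function of the curvature of a K\"ahler metric and finitely many of its derivatives is a moment map for a $(1,1)$-form on the base of every equivariant family if and only if it is the sum of an extended $Z$-critical operator and the gradient of a curvature integral. The decomposition is unique. The extended $Z$-critical operators are exactly the polynomial moment maps with at most two derivatives of the curvature in each term, and the scalar curvature is, up to constants, the only elliptic moment map of order four.

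We also classify the closed invariant local two-forms on the space of almost complex structures, showing that each has a moment map, and the local moment maps on the space of unitary connections.
\end{abstract}

\maketitle

\section{Introduction}

One expects a curvature equation to be governed by a stability condition when it describes the zeros of a moment map. The scalar curvature is a moment map by work of Fujiki and Donaldson \cite{Fuj,Don}, and the Hermitian Yang--Mills operator by work going back to Atiyah--Bott \cite{AB}. Dervan--Hallam \cite{DH} derived both facts from one construction, in which an equivariant characteristic form is integrated over the fibres of a family. Their main theorem attaches in this way a moment map, the \emph{$Z$-critical operator}, to every central charge $Z$. The method has since been applied to twisted scalar curvature \cite{DMRSW}, and related to Quillen metrics by Eum \cite{Eum}.

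Dervan--Hallam propose their construction as the canonical source of moment maps in complex geometry. The results above show that particular operators are moment maps, and leave open which others are. We answer this question for all local operators:
\begin{enumerate}
\item For families of K\"ahler manifolds we turn \cite[Theorem 1.1]{DH} into a necessary and sufficient condition. Besides the $Z$-critical operators one must allow gradients of curvature integrals and a finite-dimensional space of further operators. Nothing else occurs.
\item We characterise the operators coming from Chern--Weil theory by a count of derivatives, and find all moment maps of order four.
\item We prove corresponding classifications on the spaces of almost complex structures and of unitary connections. In the first of these, the existence of a moment map is part of the conclusion.
\end{enumerate}

\subsection*{Main results for manifolds}
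Fix a dimension $n\geq1$. A \emph{local invariant} $P(\omega)$ is a smooth $U(n)$-invariant real function of the curvature of a K\"ahler metric $\omega$ and finitely many of its covariant derivatives. It need not be polynomial or homogeneous. It is \emph{variational} if the linearisation of $P(\omega)\omega^n$ in the K\"ahler potential is formally self-adjoint. This is the condition for $P$ to have an analogue of the Mabuchi functional.

As in \cite{DH}, an \emph{equivariant family} is a proper holomorphic submersion $X\to B$ of relative dimension $n$, equivariant for holomorphic actions of a compact Lie group $K$, with a $K$-invariant relatively K\"ahler form $\omega$ and a moment map $\mu:X\to\mfk^*$ for $\omega$. A local invariant defines a map $\sigma_P:B\to\mfk^*$ by
$$\langle\sigma_P(b),v\rangle=\int_{X_b}\langle\mu,v\rangle\,P(\omega_b)\,\omega_b^n.$$

Let $\Z_n$ be the space of real polynomials $\Phi(x,c_1,\dots,c_n)$ which are homogeneous of degree $n+1$, where $\deg x=1$ and $\deg c_k=k$. Substituting the equivariant K\"ahler and Chern forms into $\Phi$ gives a local invariant $P_\Phi$, which we call an \emph{extended $Z$-critical operator} (Definition \ref{def:P}). The operators of \cite{DH} come from the polynomials divisible by $x$. For a local invariant $Q$, we write $\grad Q$ for the gradient of $\int Q(\omega)\omega^n$ with respect to the K\"ahler potential.

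\begin{theorem}\label{thm:main}
For a local invariant $P$, the following are equivalent.
\begin{enumerate}
\item For every equivariant family, $\sigma_P$ is a moment map with respect to some closed invariant $(1,1)$-form on the base.
\item $P$ is variational.
\item $P=P_\Phi+\grad Q$ for some $\Phi\in\Z_n$ and some local invariant $Q$.
\end{enumerate}
The polynomial $\Phi$ is uniquely determined by $P$. If $P$ is polynomial, then $Q$ may be taken polynomial.
\end{theorem}

The $(1,1)$-form in (i) is not assumed to be local, or to depend on the family in any systematic way. The finite-dimensional theorem of Dervan--Hallam is the implication (iii)$\Rightarrow$(i) for $Q=0$ and $x\mid\Phi$. By uniqueness their list is incomplete even modulo gradients, and what it omits is precisely the space of Chern polynomials of degree $n+1$. These polynomials are familiar from the invariants of Futaki--Morita \cite{FM}. Eum \cite{Eum} treats the Todd polynomials, including that of degree $n+1$, and obtains a decomposition of the type (iii) for certain combinations of Bergman kernel coefficients. The main new assertions are (ii)$\Rightarrow$(iii) and uniqueness.

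The closest earlier classification is that of Alexakis--Hirachi \cite{AH}. They show that a polynomial invariant of weight at most $n+1$, whose integral depends only on the K\"ahler class, is a Chern polynomial plus a divergence. Tamarkin \cite{Tam} studied the same question for symplectic connections. Those results concern constant functionals, while Theorem \ref{thm:main} concerns closed one-forms on the space of K\"ahler potentials. For variational invariants in conformal geometry, see Branson--Gover \cite{BG}.

One can tell from the shape of $P$ whether the gradient term is present.

\begin{theorem}\label{thm:shape}
Suppose $P$ satisfies the conditions of Theorem \ref{thm:main}.
\begin{enumerate}
\item $P=P_\Phi$ if and only if $P$ is a linear combination of complete contractions of the curvature and its derivatives, each containing at most two covariant derivatives in total.
\item $P$ has order at most four in the potential if and only if
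$$P=\sum_{k=0}^n a_k\frac{c_k(\omega)\wedge\omega^{n-k}}{\omega^n}$$
for constants $a_k$, where $c_k(\omega)$ are the Chern forms. Such an operator is elliptic at every metric if and only if it equals $aS(\omega)+b$ with $a\neq0$, where $S(\omega)$ is the scalar curvature.
\end{enumerate}
\end{theorem}

The operators in (ii) were studied by Bando, Leung and Futaki \cite{Ban,Leu,Fut}. That there are no others is a K\"ahler counterpart of Lovelock's theorem \cite{Lov}.

In infinite dimensions, let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$. Let $\J(M,\omega)$ be the space of compatible almost complex structures, and $\G$ the group of Hamiltonian diffeomorphisms. A form on $\J(M,\omega)$ is \emph{local} if it is the integral over $M$ of a differential expression of finite order. Each $\Phi\in\Z_n$ gives a closed local two-form $\Omega_\Phi$ with a moment map $\sigma_\Phi$, by integration over the fibres of the universal family.

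\begin{theorem}\label{thm:J}
Every closed $\G$-invariant local two-form on $\J(M,\omega)$ equals $\Omega_\Phi+d\lambda$, for some $\Phi\in\Z_n$ and some $\G$-invariant local one-form $\lambda$. In particular it has a local moment map, given by $f\mapsto\langle\sigma_\Phi,f\rangle+\iota_f\lambda$. The polynomial $\Phi$ is unique modulo $x^{n+1}$.
\end{theorem}

\subsection*{Main results for vector bundles}
Let $(E,h)$ be a Hermitian vector bundle of rank $r$ over a compact connected complex $n$-fold $X$. Let $\scA(E,h)$ be the space of unitary connections, and $F$ the curvature of the universal connection over $\scA(E,h)\times X$. Write $I^k$ for the real polynomials of degree $k$ in $c_1,\dots,c_r$. An element $p\in I^k$ and a closed real $(2n+2-2k)$-form $\theta$ on $X$ give a closed two-form with a moment map,
\begin{equation}\label{eq:bundle}
\Omega_{p,\theta}+\langle\nu_{p,\theta},f\rangle=\int_X p\Big(\frac{i}{2\pi}(F-f)\Big)\wedge\theta,
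\end{equation}
where $f$ is an infinitesimal gauge transformation. These forms were constructed by Ferreiro P\'erez \cite{FP1}. The $Z$-critical connection operators of \cite{DMS} and \cite[Theorem 1.2]{DH} are sums of terms with $p=\ch_k$.

\begin{theorem}\label{thm:A}
Let $\Omega$ be a closed gauge-invariant local two-form on $\scA(E,h)$ with a local moment map $\nu$. Then
$$\Omega+\nu=\sum_j(\Omega_{p_j,\theta_j}+\nu_{p_j,\theta_j})+\deq\lambda$$
for finitely many pairs $(p_j,\theta_j)$ and a gauge-invariant local one-form $\lambda$. The class $\sum_j p_j\otimes[\theta_j]\in\bigoplus_{k\geq1}I^k\otimes H^{2n+2-2k}(X,\R)$ is uniquely determined.
\end{theorem}

This last statement is a close relative of the classification of gauge anomalies \cite{BBH}. The use of local equivariant cohomology for such questions is due to Ferreiro P\'erez \cite{FP2,FP3}.

\subsection*{Outlook}
Gradients have no Futaki invariant, so the Futaki invariant of any moment map in Theorem \ref{thm:main} is the equivariant characteristic number defined by $\Phi$. This suggests $\Z_n$ as the full space of topological inputs for stability conditions attached to local equations for a K\"ahler metric. As in \cite{DH}, our two-forms need not be positive, and we do not address the existence of solutions.

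\subsection*{Outline}
Section \ref{sec:inv} defines the operators. Section \ref{sec:jets} develops the equivariant differential geometry we need on jet spaces. Theorems \ref{thm:main} and \ref{thm:shape} are proved in Section \ref{sec:kahler}, Theorem \ref{thm:J} in Section \ref{sec:J}, and Theorem \ref{thm:A} in Section \ref{sec:A}.

\section{Local operators in K\"ahler geometry}\label{sec:inv}

\subsection{Local invariants}
We write $\omega=ig_{a\bar b}dz^a\wedge d\bar z^b$ and $dd^c=\ddb$, so that $\iota_vd^cu=-\frac12(Jv)u$. By Bochner's normal form \cite{Boc}, at any point there are formal holomorphic coordinates, unique up to $U(n)$, in which a K\"ahler potential equals a pluriharmonic series plus
\begin{equation}\label{eq:bochner}
|z|^2+\sum_{|\alpha|,|\beta|\geq2}u_{\alpha\bar\beta}\frac{z^\alpha\bar z^\beta}{\alpha!\,\beta!}.
\end{equation}
The coefficients are subject only to the reality condition.

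\begin{definition}
A \emph{local invariant} is a smooth $U(n)$-invariant real function of finitely many of the $u_{\alpha\bar\beta}$. It is \emph{polynomial} if this function is a polynomial.
\end{definition}

Give $u_{\alpha\bar\beta}$ \emph{degree} one and \emph{weight} $\frac12(|\alpha|+|\beta|)-1$. An invariant of weight $w$ satisfies $P(c\omega)=c^{-w}P(\omega)$. Up to sign, $u_{\alpha\bar\beta}$ agrees with the corresponding component of $\nabla^{|\alpha|+|\beta|-4}R$ modulo terms of the same weight and higher degree. Hence the definition agrees with that of the introduction. A complete contraction with $d$ curvature factors and weight $w$ contains $2(w-d)$ covariant derivatives.

For a function $\phi$ put $\omega_t=\omega+t\ddb\phi$ and
$$L_{P,\omega}\phi=\frac{d}{dt}\Big|_{t=0}P(\omega_t)\omega_t^n.$$

\begin{definition}
We call $P$ \emph{variational} if $\int\psi L_{P,\omega}\phi=\int\phi L_{P,\omega}\psi$ for every K\"ahler metric $\omega$ and all compactly supported $\phi,\psi$. The \emph{gradient} of a local invariant $Q$ is the local invariant determined by $\int L_{Q,\omega}\phi=\int\phi\,(\grad Q)\,\omega^n$ for compactly supported $\phi$.
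\end{definition}

Formal self-adjointness is a pointwise condition on a finite jet of $\omega$, and is a system of linear differential equations in $P$. It suffices to check it on compact manifolds. Indeed a truncation of the sum in \eqref{eq:bochner}, cut off in a small ball, is small in $C^2$, so every finite jet occurs for a K\"ahler metric on a torus.

\subsection{Extended $Z$-critical operators}
For a matrix $A$, let $c_k(A)$ be the $k$th elementary symmetric function of its eigenvalues, and write $\Phi(x,A)=\Phi(x,c_1(A),\dots,c_n(A))$. Let $\sfR=\frac{i}{2\pi}R$, where $R$ is the curvature of $TX^{1,0}$, and let $(\Hess h)^a_b=g^{a\bar c}\partial_b\partial_{\bar c}h$.

\begin{definition}\label{def:P}
For $\Phi\in\Z_n$, the invariant $P_\Phi$ is defined by
\begin{equation}\label{eq:defP}
\int hP_\Phi(\omega)\,\omega^n=\int\Phi\Big(\omega+h,\ \sfR-\frac1{2\pi}\Hess h\Big)
\end{equation}
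for all compactly supported functions $h$.
\end{definition}

The part of the integrand of degree $2n$ is linear in $h$, so this makes sense. Explicitly, let $\Phi=x^mf$ with $f$ a Chern polynomial of degree $N=n+1-m$, and let $\tilde f$ be the symmetric multilinear form of $f$. The right side of \eqref{eq:defP} is
\begin{equation}\label{eq:explicit}
m\int h\,\omega^{m-1}\wedge f(\sfR)-\frac{N}{2\pi}\int\omega^m\wedge\tilde f(\sfR,\dots,\sfR,\Hess h).
\end{equation}
Integrating by parts twice shows that $P_\Phi$ is polynomial of weight $N$, with at most two covariant derivatives in each term.

\begin{example}
The operator attached in \cite{DH} to the term $[\omega]^j\cdot\ch_{k_1}\cdots\ch_{k_l}$ of a central charge is $P_\Phi$ for $\Phi=\frac1{j+1}x^{j+1}\ch_{k_1}\cdots\ch_{k_l}$. Once the phase is fixed, a $Z$-critical operator is a real linear combination of these. An operator outside this class is
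$$P_{c_1^{n+1}}=-\frac{n+1}{2\pi}\,\Delta\Big(\frac{c_1(\sfR)^n}{\omega^n}\Big),\qquad\Delta=\tr\Hess.$$
For $n=1$ it is a multiple of $\Delta S$, the gradient of the Liouville action.
\end{example}

\begin{example}\label{ex:chern}
Let $f=c_k$ with $1\leq k\leq n$. Then $\tilde f(\sfR,\dots,\sfR,\Hess h)$ is a multiple of
$$\delta^{a_1\dots a_k}_{b_1\dots b_k}(\nabla_{a_1}\nabla^{b_1}h)\,\sfR^{b_2}_{a_2}\wedge\dots\wedge\sfR^{b_k}_{a_k},$$
where $\delta$ is the alternating Kronecker symbol. By the Bianchi identity $\nabla_{a_1}\sfR^{b_j}_{a_j}$ is symmetric in $a_1,a_j$, so the second integral in \eqref{eq:explicit} vanishes. Thus
$$P_{x^{n+1-k}c_k}=(n+1-k)\,\frac{c_k(\sfR)\wedge\omega^{n-k}}{\omega^n}.$$
\end{example}

\section{Equivariant differential geometry on jet spaces}\label{sec:jets}

\subsection{Equivariant forms}
We use the conventions of \cite[Section 3]{DH}, so $\deq=d+\iota_v$. A \emph{moment map} for a closed invariant two-form $\Omega$ is an equivariant map $\sigma$ with $d\langle\sigma,v\rangle=-\iota_v\Omega$, or equivalently $\deq(\Omega+\sigma)=0$. Products and fibre integrals of equivariantly closed forms are equivariantly closed. If an equivariant vector bundle has an invariant connection $\nabla$ with curvature $R$, put
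\begin{equation}\label{eq:H}
H_v=\nabla_v-\scL_v.
\end{equation}
Then $p(\frac i{2\pi}(R+H_v))$ is equivariantly closed for every invariant polynomial $p$ \cite[Section 7.1]{BGV}.

\subsection{Invariant forms on jet spaces}
We consider three kinds of fields on a manifold $M$ of real dimension $2n$, each with its local symmetries.
\begin{itemize}
\item[(K)] K\"ahler potentials $u$ on open subsets of $M=\C^n$. The symmetries are generated by local biholomorphisms and the addition of pluriharmonic functions.
\item[(J)] Compatible almost complex structures on $(M,\omega)$. The symmetries are the local symplectomorphisms. We put $\mfg=C^\infty(M,\R)$, acting by Hamiltonian vector fields.
\item[(A)] Unitary connections on $(E,h)\to M=X$. The symmetries are the local unitary gauge transformations, and $\mfg$ is the space of skew-Hermitian endomorphisms of $E$.
\end{itemize}

Let $Y\to M$ be the bundle of infinite jets of fields. All forms on $Y$ are pulled back from jets of finite order. A form of type $(p,q)$ assigns a $p$-form on $M$ to a field and $q$ variations of it, through a differential expression which is multilinear and alternating in the variations. We have $d=d_H+\delta$, where $d_H$ is the exterior derivative along $M$ and $\delta$ is that in the direction of the fields.

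Let $C^{p,q,l}$ be the space of forms of type $(p,q)$ which depend in addition on a finite jet of $f\in\mfg$, as a homogeneous polynomial of degree $l$, and which are invariant under the symmetries. In case (K) we only use $l=0$. In that case, let $\I$ be the ideal of functions on $Y$ generated by the components of all the $\nabla^kR$, $k\geq0$. If a form has coefficients in $\I^j$, then its image under $d_H$ has coefficients in $\I^j$, and its image under $\delta$ has coefficients in $\I^{j-1}$.

The next lemma is of a well-known type \cite{Wal,AP}. We give the proof since we need its last assertion.

\begin{lemma}\label{lem:poincare}
Let $\gamma\in C^{p,q,l}$ with $q+l\geq1$. If $p<2n$, suppose that $d_H\gamma=0$. If $p=2n$, suppose that $\gamma$ integrates to zero on compactly supported arguments. Then $\gamma=d_H\gamma'$ with $\gamma'\in C^{p-1,q,l}$; for $p=0$ this means $\gamma=0$. In case (K), if $\gamma$ has coefficients in $\I^j$ then $\gamma'$ may be chosen with coefficients in $\I^j$.
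\end{lemma}

\begin{proof}
Polarise in $f$, and single out one of the $q+l$ linear arguments, say $s$. It is a section of a bundle with a connection determined invariantly by the field: the trivial connection, the Chern connection, or the unitary connection itself. On $TM$ we use the Levi-Civita connection of the field in cases (K) and (J), and of a fixed metric in case (A). We can write uniquely $\gamma=\sum_{i\leq k}a_i(\nabla^{(i)}s)$, where $\nabla^{(i)}$ is the symmetrised covariant derivative. The $a_i$ are invariant.

View $a_k$ as a polynomial of degree $k$ in $\zeta\in T^*M$ with values in $p$-forms. The top coefficient of $d_H\gamma$ is $\zeta\wedge a_k$, so $\zeta\wedge a_k=0$. The invariant operator $\kappa=\sum_i\iota_{\partial_i}\partial/\partial\zeta_i$ satisfies
$$\kappa(\zeta\wedge a_k)+\zeta\wedge\kappa a_k=(2n-p+k)a_k.$$
If $k>0$, subtracting $d_H$ of $(2n-p+k)^{-1}(\kappa a_k)(\nabla^{(k-1)}s)$ therefore lowers the order in $s$. Repeating this, we reach $k=0$. Then $a_0=0$, by the same identity if $p<2n$, and because $\int a_0(s)=0$ for all compactly supported $s$ if $p=2n$. Finally we alternate and symmetrise the primitive in its arguments, which commutes with $d_H$. Every step preserves coefficients in $\I^j$.
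\end{proof}

\subsection{Local equivariant cohomology}
For the rest of this section we are in case (J) or (A), with $M$ compact and connected. Let $\F$ be the space of global fields, and $\G$ the Hamiltonian group or the gauge group. Give $C^{p,q,l}$ degree $p+q+2l$. The direct sum $C$ is a complex under $\deq$.

An equivariant form on $\F$ is \emph{local} if it is the integral over $M$ of a $2n$-form depending smoothly on the point and on a finite jet of the field, and multilinearly on finite jets of the tangent vectors and (after polarisation) of $f$. The integrand is not assumed invariant. Pulling back by the evaluation map $\F\times M\to Y$ and integrating over $M$ sends $C$ to local equivariant forms. This map $\int_M$ lowers degree by $2n$, commutes with $\deq$, and only sees the components with $p=2n$.

\begin{proposition}\label{prop:integration}
The map $\int_M$ identifies $H^{2n+2}(C)$ with the space of equivariantly closed local forms of degree two on $\F$, modulo the forms $\deq\lambda$ with $\lambda$ an invariant local one-form.
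\end{proposition}

\begin{proof}
First, every local equivariant form of positive degree lifts to $C$. Integrate by parts until one of its linear arguments is undifferentiated. The integrand is then unique, hence $\G$-invariant. Every finite jet of a local symmetry is the jet of an element of $\G$: the groups $Sp(2n,\R)$ and $U(r)$ and the manifold $M$ are connected, and infinitesimal generators can be cut off. So the integrand is invariant under all symmetries, and after alternating and symmetrising it lies in $C$.

Second, suppose $\Xi\in C$ is closed of degree greater than $2n$, and $\int_M\Xi=0$. We claim that $\Xi=\deq\Xi'$ with $\int_M\Xi'=0$. All components of $\Xi$ have $q+l\geq1$, and $d_H$ is the only part of $\deq$ which raises $p$. So Lemma \ref{lem:poincare} writes the part of $\Xi$ with the largest $p$ as $d_H\gamma'$, where $\gamma'$ has horizontal degree less than $2n$. Replacing $\Xi$ by $\Xi-\deq\gamma'$ lowers the largest $p$, and the claim follows by induction.

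Now lift a closed local form of degree two to $\Xi\in C$. The claim applied to $\deq\Xi$ corrects $\Xi$ to a closed lift, which proves surjectivity. If $\Xi$ is closed and $\int_M\Xi=\deq\lambda$, lift $\lambda$ to $\Lambda\in C$. The claim applied to $\Xi-\deq\Lambda$ proves injectivity.
\end{proof}

By invariance, the complex $C$ is unchanged if we replace $(M,\omega)$ by $\R^{2n}$ in case (J), or $E$ by the trivial bundle in case (A). We do so in order to compute its cohomology.

\begin{definition}\label{def:slice}
Let $K$ be a compact connected group acting by symmetries, with Lie algebra $\mfk\subset\mfg$. A \emph{slice} is a $K$-invariant submanifold $V\subset Y$ with the following properties.
\begin{enumerate}
\item $V$ is a vector bundle, of finite rank at each jet order, over a manifold $V_0$. The group $K$ fixes $V_0$ and acts linearly on the fibres.
\item Each jet is carried into $V$ by a formal symmetry, unique up to $K$. To each finite order this symmetry can locally be chosen to depend smoothly on a finite part of the jet.
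\item For $y\in V$ over $z\in M$, the jets at $z$ of elements of $\mfg$ split smoothly and $K$-invariantly as $\mfk\oplus\mfm_z$, and the action gives an isomorphism $\mfm_z\oplus T_yV\to T_yY$.
\end{enumerate}
\end{definition}

The following is a jet space version of the induction isomorphism in equivariant cohomology \cite{DV}.

\begin{proposition}\label{prop:slice}
Given a slice, pulling back to $V_0$ and restricting to $f\in\mfk$ gives an isomorphism $H^*(C)\cong H^*(V_0,\R)\otimes(\Sym\mfk^*)^K$.
\end{proposition}

\begin{proof}
By (ii), an invariant form is determined by its values at points of $V$, and any $K$-invariant choice of values of finite order extends. By (iii), therefore,
$$C\cong\Omega^*\big(V;\ \Lambda\mfm^*\otimes\Sym\mfm^*\otimes\Sym\mfk^*\big)^K,$$
where $\mfm^*$ consists of the functionals of finite order. Pulling back to $V$ and restricting to $\mfk$ is a surjective chain map onto the Cartan complex of $K$ acting on $V$. Its kernel $C_+$ is spanned by the terms with at least one factor from $\mfm^*$.

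The derivation $\iota_f$ sends each generator of $\Lambda\mfm^*$ to the matching generator of $\Sym\mfm^*$, and acts on $\Omega^*(V)$ through $\mfk$ alone. Let $\tau$ be the odd derivation which sends each generator of $\Sym\mfm^*$ back to that of $\Lambda\mfm^*$ and kills the other generators. Then $\iota_f\tau+\tau\iota_f$ counts the factors from $\mfm^*$, so $\iota_f$ is exact on $C_+$.

Let $\Xi\in C_+$ be equivariantly closed. Its part of lowest form degree is killed by $\iota_f$, so equals $\iota_f\Xi'$ with $\Xi'\in C_+$. Subtracting $\deq\Xi'$ raises the lowest form degree. The form degree is bounded by the total degree, so $C_+$ is acyclic. Finally, scaling the fibres of $V$ is a $K$-equivariant deformation retraction onto $V_0$, on which $K$ acts trivially.
\end{proof}

\section{Moment maps for families of K\"ahler manifolds}\label{sec:kahler}

We first prove the implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) of Theorem \ref{thm:main}. We then prove (ii)$\Rightarrow$(iii) for polynomial invariants by commutative algebra, and reduce the general case to this one.

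\subsection{Moment maps are variational}

\begin{proposition}\label{prop:sufficient}
Let $P=P_\Phi+\grad Q$. On any equivariant family, $\sigma_P$ is a moment map for
$$\int_{X/B}\Phi(\omega,\sfR_{X/B})+\ddb\int_{X/B}Q(\omega_b)\,\omega^n,$$
where $\sfR_{X/B}$ is $\frac i{2\pi}$ times the curvature of the vertical tangent bundle.
\end{proposition}

\begin{proof}
For $P_\Phi$ we follow the method of \cite[Section 4]{DH}. Let $v\in\mfk$, $h=\langle\mu,v\rangle$ and $W=v^{1,0}$. Locally write $\omega=\ddb u$, and choose fibre coordinates $z^a$. The moment map equation gives $W(u_{\bar c})=ih_{\bar c}$. Since $W$ is holomorphic and projects to $B$, the endomorphism \eqref{eq:H} of the vertical tangent bundle is
$$(H_v)^a_b=g^{a\bar c}W(g_{b\bar c})+\partial_bW^a=g^{a\bar c}\partial_b\big(W(u_{\bar c})\big)=i(\Hess h)^a_b,$$
with the Hessian taken along the fibres. So $\Phi(\omega+h,\sfR_{X/B}-\frac1{2\pi}\Hess h)$ is equivariantly closed. By \eqref{eq:defP}, its fibre integral is $\int_{X/B}\Phi(\omega,\sfR_{X/B})+\langle\sigma_{P_\Phi},v\rangle$.

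For the gradient term, consider the invariant function $\mathcal Q(b)=\int_{X_b}Q(\omega_b)\omega_b^n$. The flow of $Jv$ maps fibres biholomorphically to fibres, and $\scL_{Jv}\omega=-2\ddb h$. Hence
\begin{equation}\label{eq:gradient}
\iota_vd^c\mathcal Q=-\tfrac12(Jv)\mathcal Q=\int_{X_b}h\,(\grad Q)\,\omega_b^n.
\end{equation}
Thus $\ddb\mathcal Q+\sigma_{\grad Q}=\deq d^c\mathcal Q$, which is equivariantly closed.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $P$ satisfies condition (i) of Theorem \ref{thm:main}, then $P$ is variational.
\end{proposition}

\begin{proof}
Let $(X_0,\omega_0)$ be compact K\"ahler, and let $\phi_1,\phi_2$ be real functions on $X_0$. On $(\C^*)^2$ put $t_j=\log|b_j|^2$, and let $B=\{|t_1|,|t_2|<\epsilon\}$. Let $K=U(1)^2$ act on $X_0\times B$ by rotating $B$, with generators $v_1,v_2$, so that $Jv_j=-2\partial/\partial t_j$. For small $\epsilon$ the form $\omega_0+\ddb(t_1\phi_1+t_2\phi_2)$ is invariant and relatively K\"ahler, with moment map $(\phi_1,\phi_2)$. Writing $\omega_t$ for its restriction to a fibre, the components of $\sigma_P$ are $\sigma_j=\int_{X_0}\phi_jP(\omega_t)\omega_t^n$.

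If $\sigma_P$ is a moment map for $\Omega$, then $\partial\sigma_j/\partial t_k=\frac12\Omega(v_j,Jv_k)$. This is symmetric in $j,k$, because $\Omega$ has type $(1,1)$. At $t=0$ we obtain $\int\phi_1L_{P,\omega_0}\phi_2=\int\phi_2L_{P,\omega_0}\phi_1$.
\end{proof}

In particular $P_\Phi$ and $\grad Q$ are variational.

\subsection{The algebra of symbols}
Fix $d\geq1$ and put $N=d+1$. Let $\scR$ be the ring of polynomials on
$$\{(\xi_1,\dots,\xi_N)\in(\C^n)^N:\ \xi_1+\dots+\xi_N=0\},$$
and let $I_a\subset\scR$ be the ideal generated by the components of $\xi_a$. Any $d$ of the $\xi_a$ form a system of coordinates. Part (i) of the next lemma is a special case of the description of products of linear ideals by Conca--Herzog \cite{CH}; we include a proof.

\begin{lemma}\label{lem:ideals}
Let $s\geq1$, and let $F\in\bigcap_{a=1}^NI_a^s$ be homogeneous of degree $e$.
\begin{enumerate}
\item If $e\geq sN$, then $F\in I_1^s\cdots I_N^s$.
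\item If $e<sN$, then $F$ vanishes wherever $\xi_1,\dots,\xi_d$ are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be the polynomial ring of $\C^n$, let $\mathfrak n$ be the ideal of the origin, and put $\bar S=S/\mathfrak n^s$. Identify $\scR=S^{\otimes d}$, and let $S$ act on $d$-fold tensor products through $\xi_1+\dots+\xi_d=-\xi_N$. Put
$$U=(\mathfrak n^s)^{\otimes d}=I_1^s\cap\dots\cap I_d^s=I_1^s\cdots I_d^s.$$
The $d$th tensor power over $\C$ of the complex $S\to\bar S$ gives an exact sequence of graded $S$-modules
$$0\to U\to T^0\to T^1\to\dots\to T^d\to0,\qquad T^0=\scR,\quad T^d=\bar S^{\otimes d}.$$
For $j<d$ each summand of $T^j$ has a tensor factor $S$. Replacing the variable of that factor by $\xi_1+\dots+\xi_d$ shows that $T^j$ is free. Therefore
$$\frac{\bigcap_aI_a^s}{\prod_aI_a^s}=\frac{U\cap\mathfrak n^s\scR}{\mathfrak n^sU}\cong\Tor_1^S(\scR/U,\bar S)\cong\Tor_d^S(\bar S^{\otimes d},\bar S).$$
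The module $\bar S$ lives in degrees at most $s-1$. By the Koszul complex, the $d$th term of its minimal free resolution is generated in degrees at most $d+s-1$. So the last group lives in degrees at most $d(s-1)+d+s-1=sN-1$.

(ii) Suppose $\sum_{a\leq d}\lambda_a\xi_a=0$ with $\lambda\neq0$. We may perturb $\lambda$ and solve this relation again for one of the $\xi_a$. So by continuity we may assume that $\lambda_1,\dots,\lambda_d$ and $\lambda_N:=0$ are distinct. Since $\sum_{a\leq N}(t-\lambda_a)\xi_a=0$, the polynomial
$$t\mapsto F\big((t-\lambda_1)\xi_1,\dots,(t-\lambda_N)\xi_N\big)$$
is defined. It has degree at most $e<sN$ and vanishes to order $s$ at each $\lambda_a$, so it is zero. Its coefficient of $t^e$ is $F(\xi)$.
\end{proof}

Now take a second set of vectors $\eta_1,\dots,\eta_N$, in the dual of $\C^n$. Call a polynomial $p$ on $\{\sum\xi_a=0,\ \sum\eta_a=0\}$ \emph{admissible of order $e$} if it is homogeneous of degree $e$ in each of $\xi$ and $\eta$, is invariant under $GL(n,\C)$ and under permutations of the $N$ pairs $(\xi_a,\eta_a)$, and vanishes to order at least two along each of the subspaces $\xi_a=0$ and $\eta_a=0$. Put
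$$\Gamma=\det(\xi_a\cdot\eta_b)_{a,b\leq d}=\langle\xi_1\wedge\dots\wedge\xi_d,\ \eta_1\wedge\dots\wedge\eta_d\rangle.$$
A permutation of the $N$ pairs multiplies both wedge products by its sign, so preserves $\Gamma$.

\begin{proposition}\label{prop:symbols}
Let $p\neq0$ be admissible of order $e$. Then one of the following holds.
\begin{enumerate}
\item $e\geq2d+2$, and $p$ is the restriction of a polynomial $q$ in $N$ unconstrained pairs $(\xi_a,\eta_a)$ with the same homogeneity, invariance and vanishing properties.
\item $e=2d+1$, $d\leq n$, and $p=\Gamma\cdot\tilde f(\xi_1\otimes\eta_1,\dots,\xi_N\otimes\eta_N)$ for an invariant polynomial $f$ of degree $N$ on $n\times n$ matrices.
\item $e=2d$, $d\leq n$, and $p$ is a constant multiple of $\Gamma^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vanishing along $\xi_a=0$ for $a\leq d$ gives $e\geq2d$. The polynomial $p$ lies in the tensor product of the degree $e$ part of $\bigcap I_a^2$ with the corresponding space for $\eta$. If $e\geq2N$, Lemma \ref{lem:ideals}(i) in each factor gives an extension $q$ with the required vanishing. Averaging over permutations and over $U(n)$ makes it invariant, since $U(n)$ is Zariski dense in $GL(n,\C)$.

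Suppose $e<2N$. By Lemma \ref{lem:ideals}(ii), $p$ vanishes when $\xi_1,\dots,\xi_d$ are dependent, so $d\leq n$. By the first fundamental theorem of invariant theory, $p$ is a polynomial in the matrix $G=(\xi_a\cdot\eta_b)_{a,b\leq d}$. Every $G$ is realised by taking the $\eta_b$ to be basis vectors and the $\xi_a$ to be the rows of $G$, extended by zeros. So this polynomial vanishes on singular matrices, and $p=\Gamma F$ with $F$ invariant under $GL(n,\C)$ and permutations. Since $\Gamma$ vanishes to order exactly one along each $\xi_a=0$ and $\eta_a=0$, the polynomial $F$ vanishes along all these subspaces.

If $e=2d$, then $F$ has degree $d<N$ in $\xi$ and in $\eta$. The same argument with $s=1$ shows that $\Gamma$ divides $F$, giving (iii). If $e=2d+1$, then $F$ has degree $N$ in $\xi$ and in $\eta$. By Lemma \ref{lem:ideals}(i) with $s=1$, it is the restriction of a polynomial linear in each $\xi_a$ and each $\eta_a$. This is a multilinear form in the matrices $\xi_a\otimes\eta_a$, and averaging makes it symmetric and invariant. This gives (ii).
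\end{proof}

\subsection{Polynomial invariants}
As in Alexakis--Hirachi \cite[Section 2]{AH}, we study the terms of lowest degree by perturbing the flat metric.

\begin{proposition}\label{prop:polynomial}
A polynomial variational invariant $P$ equals $P_\Phi+\grad Q$ with $Q$ polynomial. If each term of $P$ has at most two covariant derivatives, we may take $Q=0$. If no term has any, then $P$ is a linear combination of the $c_k(\sfR)\wedge\omega^{n-k}/\omega^n$, $0\leq k\leq n$.
\end{proposition}

\begin{proof}
We allow complex coefficients, and take real parts at the end. Since $\omega\mapsto P(c\omega)$ is variational for every $c>0$, we may assume that $P$ has a single weight $w$. If $w=0$, then $P$ is a multiple of $P_{x^{n+1}}=n+1$. Otherwise let $P_d\neq0$ be the part of $P$ of lowest degree, so $1\leq d\leq w$. We will subtract from $P$ an operator of the permitted kind which has weight $w$ and lowest degree part $P_d$. The difference is variational and has higher lowest degree, so the process terminates.

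Let $\omega_0$ be the flat metric on $\C^n$. At each point, the Bochner coefficients of $\omega_\epsilon=\omega_0+\epsilon\ddb\psi$ are $\epsilon\,\partial^\alpha\bar\partial^\beta\psi+O(\epsilon^2)$. Hence
$$P(\omega_\epsilon)=\epsilon^dP_d(\psi,\dots,\psi)+O(\epsilon^{d+1}),$$
where $P_d$ is now viewed as a symmetric multilinear differential operator with constant coefficients. Put $N=d+1$, and consider
\begin{equation}\label{eq:multilinear}
\int_{\C^n}\psi_N\,P_d(\psi_1,\dots,\psi_d)\,\omega_0^n
\end{equation}
for compactly supported functions. We have
$$L_{P,\omega_\epsilon}\phi=d\,\epsilon^{d-1}P_d(\psi,\dots,\psi,\phi)\,\omega_0^n+O(\epsilon^d).$$
Since $P$ is variational, \eqref{eq:multilinear} is symmetric in $\psi_d,\psi_N$, and hence in all $N$ arguments.

Replace the holomorphic and antiholomorphic derivatives of $\psi_a$ by $\xi_a$ and $\eta_a$. By the Fourier transform, two multilinear expressions with constant coefficients have the same integrals exactly when the resulting polynomials agree on $\{\sum\xi_a=0,\ \sum\eta_a=0\}$. Let $p$ be the polynomial on this space given by \eqref{eq:multilinear}, which we call the \emph{symbol}. It determines $P_d$. It is invariant under permutations and under $U(n)$, hence under $GL(n,\C)$. In particular it has the same degree in $\xi$ and in $\eta$, namely $e=w+d$. Since $|\alpha|,|\beta|\geq2$ in \eqref{eq:bochner}, it vanishes to order at least two along $\xi_a=0$ and $\eta_a=0$ for $a\leq d$, and by symmetry also for $a=N$. So $p$ is admissible, and Proposition \ref{prop:symbols} gives three cases.

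\emph{Case $w\geq d+2$.} The extension $q$ defines an invariant polynomial $Q$ in the $u_{\alpha\bar\beta}$, of degree $N$ and weight $e-N=w-1$. Then $\grad Q$ is polynomial of weight $w$. Varying $\psi$ in
$$\int Q(\omega_\epsilon)\omega_\epsilon^n=\epsilon^N\int Q(\psi,\dots,\psi)\,\omega_0^n+O(\epsilon^{N+1})$$
shows that $\grad Q$ has lowest degree $d$ and symbol $Np$. We subtract $\frac1N\grad Q$.

\emph{Case $w=d+1$.} Here $d\leq n$, and we take $\Phi=x^{n-d}f$, so that $P_\Phi$ has weight $N=w$. We have $\sfR(\omega_\epsilon)=-\frac\epsilon{2\pi}\ddb\Hess\psi+O(\epsilon^2)$. The first integral in \eqref{eq:explicit} is therefore $O(\epsilon^{d+1})$. In the coefficient of $\epsilon^d$ in the second, the endomorphism indices contribute $\tilde f(\xi_1\otimes\eta_1,\dots,\xi_N\otimes\eta_N)$ to the symbol. Viewing $\xi_a$ and $\eta_a$ as forms of type $(1,0)$ and $(0,1)$, the form indices contribute
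$$\frac{\omega_0^{n-d}\wedge(i\xi_1\wedge\eta_1)\wedge\dots\wedge(i\xi_d\wedge\eta_d)}{\omega_0^n}=\frac{(n-d)!}{n!}\,\Gamma.$$
So the symbol of $P_\Phi$ is a nonzero multiple of $p$, and we subtract a multiple of $P_\Phi$.

\emph{Case $w=d$.} Again $d\leq n$. Since $\tilde c_d(\xi_1\otimes\eta_1,\dots,\xi_d\otimes\eta_d)=\Gamma/d!$, the symbol of $c_d(\sfR)\wedge\omega^{n-d}/\omega^n$ is a nonzero multiple of $\Gamma^2$. We subtract a multiple of this operator, which has the form $P_\Phi$ by Example \ref{ex:chern}.

If each term of $P$ has at most two covariant derivatives, then $d\geq w-1$ throughout and the first case never occurs. If no term has any, only the last case occurs.
\end{proof}

\subsection{General invariants}

\begin{proposition}\label{prop:smooth}
Every variational local invariant $P$ has the form $P_\Phi+\grad Q$.
\end{proposition}

\begin{proof}
Replacing $\omega$ by $s^{-2}\omega$ multiplies $u_{\alpha\bar\beta}$ by $s^{|\alpha|+|\beta|-2}$. So the variational invariants $P(s^{-2}\omega)$ extend smoothly to $s=0$, and their derivatives in $s$ there are variational. Up to constants, these derivatives are the parts of fixed weight of the Taylor series of $P$ at the flat jet. They are polynomial, so Proposition \ref{prop:polynomial} applies to them. After subtracting finitely many, we may assume that $P$ vanishes to order $2n+1$ at the flat jet. By Taylor's theorem, $P\in\I^{2n+1}$.

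We work in case (K) of Section \ref{sec:jets}. Let $\Xi_1=P\,\delta u\wedge\omega^n\in C^{2n,1,0}$. Up to sign, $\delta\Xi_1$ sends $(\phi,\psi)$ to $\phi L_{P,\omega}\psi-\psi L_{P,\omega}\phi$, so it integrates to zero. Lemma \ref{lem:poincare} gives successively forms $\Xi_j\in C^{2n+1-j,j,0}$, for $j\leq2n+1$, with
$$\delta\Xi_j+d_H\Xi_{j+1}=0,\qquad\delta\Xi_{2n+1}=0.$$
Indeed, for $j\geq2$ we have $d_H\delta\Xi_j=-\delta d_H\Xi_j=\delta^2\Xi_{j-1}=0$. We may take $\Xi_j$ with coefficients in $\I^{2n+2-j}$. Thus $\Xi=\sum\Xi_j$ is a closed invariant form on $Y$ which vanishes at every flat jet.

For a jet $u$, let $u^\flat$ be the flat jet obtained by deleting the sum in \eqref{eq:bochner}, keeping $|z|^2$ and the pluriharmonic part. This is independent of the choice of Bochner coordinates. The homotopy $\rho_s(u)=su+(1-s)u^\flat$ commutes with the symmetries and is smooth at each finite jet order. Since $\rho_0^*\Xi=0$, the homotopy formula gives $\Xi=d\Theta$ with $\Theta$ invariant.

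The $(2n,0)$-component of $\Theta$ is $Q\omega^n$ for a local invariant $Q$. The $(2n,1)$-component of $\Xi=d\Theta$ reads
$$P\,\delta u\wedge\omega^n=\delta(Q\omega^n)+d_H\Theta^{2n-1,1}.$$
Evaluating on a compactly supported variation and integrating gives $P=\grad Q$.
\end{proof}

\subsection{Uniqueness}
We recover $\Phi$ from the Futaki invariants of weighted projective spaces.

\begin{proposition}\label{prop:unique}
If $P_\Phi=\grad Q$ for a local invariant $Q$, then $\Phi=0$.
\end{proposition}

\begin{proof}
The identity is local, so it holds on K\"ahler orbifolds. Let $X=\mathbb P(a_0,\dots,a_n)$, where the $a_i$ are positive integers with no common factor. Give $X$ a K\"ahler metric invariant under $T=U(1)^{n+1}$, and a moment map. The calculation \eqref{eq:gradient} with $B$ a point shows that $\int_Xh(\grad Q)\omega^n=0$ for each component $h$ of the moment map. By \eqref{eq:defP},
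\begin{equation}\label{eq:futaki}
\int_X\Phi(x,c_1^T(X),\dots,c_n^T(X))=0,
\end{equation}
where $x$ is the equivariant K\"ahler class.

Since $X=S^{2n+1}/U(1)$, we have
$$H_T^*(X,\R)=\R[t,\epsilon_0,\dots,\epsilon_n]/(y_0\cdots y_n),\qquad y_i=a_it+\epsilon_i.$$
By the Euler sequence, $c_k^T(X)$ is the elementary symmetric function $e_k(y)$. Scaling the metric and translating the moment map, we can arrange $x=bt+\ell(\epsilon)$ for any $b>0$ and any linear form $\ell$. Integration over $X$ is $\R[\epsilon]$-linear, kills $1,t,\dots,t^{n-1}$, and sends $t^n$ to a nonzero number. So up to a nonzero factor it sends $F$ to the coefficient of $t^{-1}$ in the expansion of $F/(y_0\cdots y_n)$ at $t=\infty$.

Consider the rational function
$$\Psi(x,y)=\frac{\Phi(x,e_1(y),\dots,e_n(y))}{e_{n+1}(y)}.$$
It is homogeneous of degree zero, so $\Psi(bt+\ell,at+\epsilon)=\Psi(b+\ell/t,a+\epsilon/t)$. Thus \eqref{eq:futaki} says that $d\Psi_{(b,a)}(\ell(\epsilon),\epsilon)=0$ for all $\ell$ and $\epsilon$, whence $d\Psi_{(b,a)}=0$. The points $(b,a)$ are Zariski dense, so $\Psi$ is constant. Since $x,e_1,\dots,e_{n+1}$ are algebraically independent, $\Phi=0$.
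\end{proof}

Theorem \ref{thm:main} follows from Propositions \ref{prop:sufficient}, \ref{prop:necessary}, \ref{prop:polynomial}, \ref{prop:smooth} and \ref{prop:unique}.

\subsection{Operators of low order}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Part (i) follows from \eqref{eq:explicit}, Proposition \ref{prop:polynomial} and uniqueness. The operators listed in (ii) clearly have order at most four.

Conversely, suppose $P$ has order at most four, so that it is a smooth function of $R$ alone. We show that it is polynomial. For a real covector $\zeta$ with $(1,0)$-part $\xi$, let $r_\zeta=\xi\otimes\bar\xi\otimes\xi\otimes\bar\xi$. These tensors span the K\"ahler curvature tensors, since such a tensor is determined by its holomorphic sectional curvature.

The variation of $R_{a\bar bc\bar d}$ is $-\nabla_{\bar d}\nabla_c\nabla_{\bar b}\nabla_a\phi$ plus terms of order two in $\phi$, and symmetrising the derivatives only adds terms of order at most two. In real indices, therefore,
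$$\frac{L_{P,\omega}\phi}{\omega^n}=A^{ijkl}(R)\,\nabla^{(4)}_{ijkl}\phi+(\text{order}\leq2),\qquad A^{ijkl}\zeta_i\zeta_j\zeta_k\zeta_l=-dP_R(r_\zeta),$$
with $A$ symmetric. The third order term of the formal adjoint is $4(\nabla_iA^{ijkl})\nabla^{(3)}_{jkl}\phi$, so $\nabla_iA^{ijkl}=0$. By \eqref{eq:bochner}, there is a jet with any prescribed $R$ and with $\nabla R=\zeta\otimes r_\zeta$. Evaluating there and contracting with $\zeta_j\zeta_k\zeta_l$ gives $d^2P_R(r_\zeta,r_\zeta)=0$.

Choose a basis of the curvature tensors from among the $r_\zeta$. Then $P$ is affine in each coordinate separately, so it is a polynomial. Proposition \ref{prop:polynomial} now gives the stated form.

If $P$ is elliptic at every metric, then each of its partial derivatives in this basis is nowhere zero. A nowhere vanishing function which is affine in each coordinate is constant. So $P$ is affine in $R$, and by invariance $P=aS+b$ with $a\neq0$. The converse holds because the linearisation of $S$ has leading term a nonzero multiple of $\Delta^2$.
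\end{proof}

\section{Local two-forms on the space of almost complex structures}\label{sec:J}

We now work in case (J). We construct a slice, identify the cohomology classes, and then show that a moment map always exists.

\subsection{A normal form}
Let $J_0$ be the standard complex structure on $\R^{2n}$. Let $\mfk$ consist of the constants and the Hermitian quadratic forms. This is the Lie algebra of $K=U(1)\times U(n)$, with $U(1)$ acting trivially.

\begin{lemma}\label{lem:sliceJ}
There is a slice for $K$ in which $V_0$ is a point, namely the jet of $J_0$ at the origin.
\end{lemma}

\begin{proof}
Write $J=J_0\exp(a)$, where $a$ takes values in the space $\mathfrak p$ of elements of $\mathfrak{sp}(2n,\R)$ anticommuting with $J_0$. An affine symplectic map, unique up to $U(n)$, moves the base point of a jet to the origin and arranges $a(0)=0$. Let $a_k$ be the part of $a$ of degree $k\geq1$.

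The time one flow of a homogeneous Hamiltonian $f$ of degree $k+2$ leaves $a_j$ unchanged for $j<k$, and changes $a_k$ by $\pm J_0\scL_{X_f}J_0$. This term is linear in $f$. It is also injective in $f$, because Euclidean Killing fields are affine. Choose a $U(n)$-invariant complement $V_k$ to its image, and put $V=\prod_{k\geq1}V_k$. Normalising $a_1,a_2,\dots$ in turn proves Definition \ref{def:slice}(ii).

Let $\mfm$ consist of the formal Hamiltonians with no constant or Hermitian quadratic part. The linear terms move the base point, the remaining quadratic terms move $a(0)$ isomorphically, and the terms of degree $k+2$ move $a_k$ along a complement of $V_k$. So the map $\mfm\oplus T_yV\to T_yY$ is triangular with invertible diagonal blocks, which proves (iii).
\end{proof}

\subsection{The classification}
The bundle $(TM,J)$ over $Y$ has an invariant unitary connection, given by the Chern connection of $J$ along $M$ and by $\delta-\frac12J\delta J$ in the direction of the fields. Its pullback to $\J(M,\omega)\times M$ is the connection of \cite[Section 5.1]{DH}. Let $R$ be its curvature, and let $H_f$ be as in \eqref{eq:H}. For $\Phi\in\Z_n$ define
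$$\Xi_\Phi=\Phi\Big(\omega+f,\ \frac i{2\pi}(R+H_f)\Big),\qquad\Omega_\Phi+\sigma_\Phi=\int_M\Xi_\Phi.$$
Then $\Xi_\Phi$ is a closed element of $C$ of degree $2n+2$. Note that $\Omega_{x^{n+1}}=0$ and $\langle\sigma_{x^{n+1}},f\rangle=(n+1)\int_Mf\omega^n$.

An element $f\in\mfk$ fixes the point $V_0$, so $H_f$ is there the isotropy action $i\Hess f$. The restriction of $\Xi_\Phi$ to $V_0$ is thus the polynomial $\Phi(f(0),-\frac1{2\pi}\Hess f)$ on $\mfk$. Every invariant polynomial of degree $n+1$ on $\mfk$ arises from exactly one $\Phi$. By Proposition \ref{prop:slice},
\begin{equation}\label{eq:isoJ}
\Z_n\to H^{2n+2}(C),\qquad\Phi\mapsto[\Xi_\Phi]
\end{equation}
is an isomorphism.

\begin{lemma}\label{lem:automatic}
Every closed $\G$-invariant local two-form $\Omega$ on $\J(M,\omega)$ has a moment map $f\mapsto\int_MfP(J)\omega^n$ with $P\in C^{0,0,0}$.
\end{lemma}

\begin{proof}
Integrating by parts, write $(\iota_f\Omega)(A)=-\int_Mf\,\beta(A)\,\omega^n$ for $f\in C^\infty(M,\R)$. The form $\beta$ is unique, so it lies in $C^{0,1,0}$. By Cartan's formula $\iota_f\Omega$ is closed for every $f$, so $\delta\beta=0$.

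Let $k$ be the order of $\beta$, and fix $z\in M$. The space of $k$-jets of compatible almost complex structures at $z$ is contractible, so on it $\beta=\delta P_z$ for some function $P_z$. Let $G$ be the group of $(k+1)$-jets of symplectomorphisms fixing $z$. Since $\beta$ is $G$-invariant, $g\mapsto g^*P_z-P_z$ is a smooth homomorphism $G\to\R$. The group $G$ is connected, with Lie algebra $\bigoplus_{j=2}^{k+2}\Sym^j\R^{2n}$. This Lie algebra is perfect, because each summand is a nontrivial irreducible module over $\Sym^2\R^{2n}=\mathfrak{sp}(2n,\R)$. So the homomorphism vanishes and $P_z$ is $G$-invariant.

Transporting $P_z$ by local symplectomorphisms now gives a well-defined $P\in C^{0,0,0}$ with $\delta P=\beta$. This is the moment map equation, and equivariance follows from invariance of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
By Lemma \ref{lem:automatic}, $\Omega$ extends to an equivariantly closed local form $\Omega+\sigma$. By Proposition \ref{prop:integration} and \eqref{eq:isoJ}, we have $\Omega+\sigma=\Omega_\Phi+\sigma_\Phi+\deq\lambda$. This proves existence.

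For uniqueness, suppose $\Omega_\Phi=d\lambda$ with $\lambda$ local and invariant. Then $\langle\sigma_\Phi,f\rangle-\iota_f\lambda=\int_MfP\omega^n$ for some $P\in C^{0,0,0}$, and this function on $\J(M,\omega)$ has zero differential for every $f$. So $P$ is independent of $J$, and by invariance it is constant. Hence for some $c\in\R$ the form $\int_M\Xi_{\Phi-cx^{n+1}}$ equals $\deq\lambda$. Proposition \ref{prop:integration} and \eqref{eq:isoJ} give $\Phi=cx^{n+1}$.
\end{proof}

\begin{remark}
Dervan--Hallam expect their Weil--Petersson form $-\Omega_{x^nc_1}$ to agree with the Donaldson--Fujiki form also at non-integrable $J$ \cite[Section 5.3]{DH}. This can be checked directly. Since $\omega^n$ is pulled back from $M$, only the curvature in the direction of the fields contributes. The curvature of $\delta-\frac12J\delta J$ is $-\frac14\delta J\wedge\delta J$, whose value on $A,B$ has complex trace $\frac i4\tr(JAB)$. Hence
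$$-\Omega_{x^nc_1}(A,B)=\frac1{8\pi}\int_M\tr(JAB)\,\omega^n,$$
which is the Donaldson--Fujiki form up to normalisation.
\end{remark}

\section{Local moment maps on the space of unitary connections}\label{sec:A}

Finally we work in case (A). The pullback of $E$ to $Y$ has an invariant connection, equal to the given connection along $X$ and trivial in the direction of the fields. It induces the universal connection over $\scA(E,h)\times X$, and we again write $F$ for its curvature. With the conventions of \cite[Section 6.2]{DH}, we have $H_f=-f$. So the integrand
$$\Xi_{p,\theta}=p\Big(\frac i{2\pi}(F-f)\Big)\wedge\theta$$
of \eqref{eq:bundle} is a closed element of $C$ of degree $2n+2$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
To compute $H^*(C)$ we may take $E$ trivial. Let $K=U(r)$ be the group of constant gauge transformations. Fix a Riemannian metric on $X$, and let $\varrho_z$ be the radial vector field in exponential coordinates at $z$. Let $V$ consist of the jets, at each $z\in X$, of connections $d+a$ with $\iota_{\varrho_z}a=0$. This is a vector bundle over $V_0=X$ on which $K$ acts linearly.

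Parallel transport along the geodesics from $z$ carries each jet into $V$, uniquely up to the choice of a unitary frame at $z$. Let $\mfm_z$ consist of the jets of those $f$ which vanish at $z$. For $a\in V$, the infinitesimal action of $f$ changes $\iota_{\varrho_z}a$ by $\varrho_z(f)$, and $\varrho_z$ acts invertibly on $\mfm_z$. So $V$ is a slice, and Proposition \ref{prop:slice} gives
$$H^{2n+2}(C)\cong\bigoplus_{k\geq1}H^{2n+2-2k}(X,\R)\otimes(\Sym^k\mathfrak u(r)^*)^{U(r)}.$$
The term $k=0$ is absent because $H^{2n+2}(X,\R)=0$.

The zero section $V_0$ is the jet of the trivial connection, on which $F$ pulls back to zero. So $\Xi_{p,\theta}$ restricts to $p(-\frac i{2\pi}f)\,\theta$. Hence $p\otimes[\theta]\mapsto[\Xi_{p,\theta}]$ is an isomorphism from $\bigoplus_{k\geq1}I^k\otimes H^{2n+2-2k}(X,\R)$ onto $H^{2n+2}(C)$. The theorem now follows from Proposition \ref{prop:integration}.
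\end{proof}

\begin{thebibliography}{DMRSW26}

\bibitem[AH17]{AH} S.~Alexakis and K.~Hirachi, \emph{Integral K\"ahler invariants and the Bergman kernel asymptotics for line bundles}, Adv. Math. 308 (2017); arXiv:1501.02463.

\bibitem[AP95]{AP} I.~M. Anderson and J.~Pohjanpelto, \emph{On the cohomology of invariant variational bicomplexes}, Acta Appl. Math. 41 (1995).

\bibitem[AB83]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[Ban06]{Ban} S.~Bando, \emph{An obstruction for Chern class forms to be harmonic}, Kodai Math. J. 29 (2006).

\bibitem[BBH00]{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. 338 (2000).

\bibitem[BGV92]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[Boc47]{Boc} S.~Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. 53 (1947).

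\bibitem[BG08]{BG} T.~P. Branson and A.~R. Gover, \emph{Variational status of a class of fully nonlinear curvature prescription problems}, Calc. Var. Partial Differential Equations 32 (2008); arXiv:math/0610773.

\bibitem[CH03]{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003).

\bibitem[DH23]{DH} R.~Dervan and M.~Hallam, \emph{The universal structure of moment maps in complex geometry}, arXiv:2304.01149.

\bibitem[DMS20]{DMS} R.~Dervan, J.~B. McCarthy and L.~M. Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, arXiv:2012.10426.

\bibitem[DMRSW26]{DMRSW} R.~Dervan, T.~Murphy, J.~Ross, L.~M. Sektnan and X.~Wang, \emph{Twisted scalar curvature as a moment map}, arXiv:2601.18141.

\bibitem[Don97]{Don} S.~K. Donaldson, \emph{Remarks on gauge theory, complex geometry and 4-manifold topology}, Fields Medallists' Lectures, World Scientific, 1997.

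\bibitem[DV93]{DV} M.~Duflo and M.~Vergne, \emph{Cohomologie \'equivariante et descente}, Ast\'erisque 215 (1993).

\bibitem[Eum25]{Eum} K.~Eum, \emph{Asymptotic expansion of the variation of the Quillen metric and its moment map interpretation}, arXiv:2510.25456.

\bibitem[FP03]{FP1} R.~Ferreiro P\'erez, \emph{Equivariant characteristic forms on the bundle of connections}, arXiv:math-ph/0307022.

\bibitem[FP06]{FP2} R.~Ferreiro P\'erez, \emph{Local anomalies, local equivariant cohomology and the variational bicomplex}, arXiv:math-ph/0607005.

\bibitem[FP09]{FP3} R.~Ferreiro P\'erez, \emph{Local anomalies and local equivariant cohomology}, Comm. Math. Phys. 286 (2009).

\bibitem[Fuj92]{Fuj} A.~Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions 5 (1992).

\bibitem[Fut06]{Fut} A.~Futaki, \emph{Harmonic total Chern forms and stability}, Kodai Math. J. 29 (2006).

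\bibitem[FM85]{FM} A.~Futaki and S.~Morita, \emph{Invariant polynomials of the automorphism group of a compact complex manifold}, J. Differential Geom. 21 (1985).

\bibitem[Leu98]{Leu} N.~C. Leung, \emph{Bando Futaki invariants and K\"ahler Einstein metric}, Comm. Anal. Geom. 6 (1998).

\bibitem[Lov71]{Lov} D.~Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. 12 (1971).

\bibitem[Tam95]{Tam} D.~E. Tamarkin, \emph{Topological invariants of connections on symplectic manifolds}, Funct. Anal. Appl. 29 (1995).

\bibitem[Wal90]{Wal} R.~M. Wald, \emph{On identically closed forms locally constructed from a field}, J. Math. Phys. 31 (1990).

\end{thebibliography}

\end{document}
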